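# Resonance widths of a cavity with an arbitrarily perforated thin wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a smooth cavity in $\mathbb R^n$ whose infinitely thin wall, sound-soft or sound-hard, is opened along an arbitrary open set. The leading behaviour of the resonances near a cavity eigenfrequency depends on that set only through one number $t$ and one probability measure. We compute the shifts to order $t$ and the widths to order $t^2$. We deduce an optimal two-sided law "width $\asymp$ shift$^2$", explicit formulas for the three-dimensional resonators of Chechkin and Gadyl'shin, and Rayleigh's formulas for arbitrary perforations.

## 1. Known results and what is new

Chechkin and Gadyl'shin [1, Theorems 1.6 and 1.7] study cavities in $\mathbb R^3$ with a periodically perforated flat face. In two regimes they prove that the interior and exterior problems decouple, and that each interior eigenfrequency is a limit of resonances. They obtain no count of the resonances, no rate and no width.

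The best related results that I know are the following.

* **Many holes.** Gadyl'shin [2] found resonance asymptotics in dimension two for periodic or locally periodic holes, including the case of multiple eigenvalues. Hewett and Hewitt [3] treat planar Faraday cages formally.
* **One shrinking hole of fixed shape.** Full expansions are due to Gadyl'shin [4] and, for a curved planar Dirichlet screen, to Yusaini and Zhu [5]. Kondej and Kurtskhalia [6] give upper bounds in a waveguide.
* **Self-adjoint problems.** There are operator estimates for non-periodic sieves [7, 8], and eigenvalue asymptotics in terms of capacity or torsional rigidity [9, 10]. Bonnetier, Dapogny and Vogelius [11], following [12], represent the first-order effect of changing a boundary condition on a general small set by a limiting measure. These results do not give resonance widths, which are of second order.

To my knowledge, the following results are new.

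1. We obtain resonance shifts and widths in every dimension, with no assumption on the number, shape, spacing or periodicity of the holes (Theorem 1).
2. We find the exact range of width/shift² over all small perforations (Theorem 2).
3. We give explicit asymptotics for both resonators of [1], throughout both of its regimes (Theorem 3).
4. We extend Rayleigh's formulas to all perforations (Theorem 4).

Only leading terms are obtained, and the wall has zero thickness. The idea of the limiting measure comes from [11, 12].

## 2. Setting and results

Let $n\ge2$. Let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary $\Gamma$, outward normal $\nu$, and connected exterior $E=\mathbb R^n\setminus\overline\Omega$. Fix a ball $B=\{|x|<R\}\supset\overline\Omega$ and put
$$H=H^1(B\setminus\Gamma),\qquad (u,v)=\int_Buv,\qquad \mathcal E(u,v)=\int_{B\setminus\Gamma}(\nabla u\cdot\nabla v+uv).$$
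These forms, and the pairing $\langle\cdot,\cdot\rangle$ on $\partial B$, are bilinear. We write $\|\cdot\|$ for the norm of $H$, $\|\cdot\|_0$ for that of $L^2(B)$, and $[u]$ for the inner trace minus the outer trace on $\Gamma$.

### The walls

The *aperture* is any nonempty relatively open set $A\subset\Gamma$. The choice $A=\emptyset$ gives the closed wall.

**Soft wall.** The space $V_A$ is the closure in $H^1(B)$ of the functions vanishing near $\Gamma\setminus A$. Define $U\in V_A$ by
$$\mathcal E(U,v)=\int_\Gamma v\qquad(v\in V_A).$$
Put $\sigma=-1$, $\gamma f=[\partial_\nu f]$ and $D=\emptyset$.

**Hard wall.** As in [1], we allow a fixed closed set $D\subset\Gamma$, possibly empty, that carries the Dirichlet condition. The space $V_\emptyset$ is the closure in $H$ of the functions vanishing near $D$. For $A\subset\Gamma\setminus D$ put
$$V_A=\{u\in V_\emptyset:[u]=0\text{ on }A\}.$$
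Let $U$ minimise $\|u\|$ among all $u\in H$ with $[u]=1$ on $A$. Thus $\mathcal E(U,v)=0$ whenever $[v]=0$ on $A$. Put $\sigma=1$ and $\gamma f=[f]$.

In both cases $V_A$ is stable under multiplication by Lipschitz functions. Define
$$t=t(A)=\|U\|^2>0,\qquad \mu_A=t^{-1}(|\nabla U|^2+U^2)\,dx .$$
The number $t$ is a torsional rigidity in the soft case and a capacity in the hard case.

### Resonances

Let $\Lambda(k)$ be the outgoing Dirichlet-to-Neumann map of $\mathbb R^n\setminus\overline B$, and set
$$a_k(u,v)=\int_{B\setminus\Gamma}(\nabla u\cdot\nabla v-k^2uv)-\langle\Lambda(k)u,v\rangle .$$
For $h\in L^2(B)$, the outgoing solution of $(-\Delta-k^2)u=h$ is the $u\in V_A$ with $a_k(u,v)=(h,v)$ for all $v\in V_A$.

*Resonances* are the poles of its continuation in $k$, that is, the points where $a_k:V_A\to V_A'$ is not invertible. We count them with the Gohberg–Sigal multiplicity [13]. This multiplicity is unaffected by invertible holomorphic factors. For finite-rank perturbations of the identity, it is the order of the zero of the determinant.

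Fix $k_0>0$. Let $N\subset L^2(\Omega)$ be the eigenspace of the closed cavity for the eigenvalue $k_0^2$, and let $m=\dim N$. Elements of $N$ are extended by zero to $E$. Let $e_\theta$ be the total field in $E$ produced by the incident wave $e^{ik_0\theta\cdot x}$ and the *closed* wall, extended by zero to $\Omega$.

We consider sequences of apertures with $t\to0$ and suppress the index. After passing to a subsequence, $\mu_A$ converges weakly to a probability measure $\mu$, which lives on $\Gamma$ by Lemma 6. For $\phi,\phi'\in N$ define
$$(Q\phi,\phi')=\int\gamma\phi\,\gamma\phi'\,d\mu,\qquad
P(\phi)=\kappa\int_{\mathbb S^{n-1}}\Big|\int\gamma\phi\,\gamma e_\theta\,d\mu\Big|^2d\theta,\qquad
\kappa=\frac{k_0^{n-2}}{4(2\pi)^{n-1}} .$$
Let $0\le q_1\le\dots\le q_m$ be the eigenvalues of $Q$.

**Theorem 1.** *Suppose $m\geq 1$, $t\to0$, $\mu_A\rightharpoonup\mu$ and $\mu(D)=0$. Then a fixed neighbourhood of $k_0$ eventually contains exactly $m$ resonances $\tau_j$, and*
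$$\operatorname{Re}\tau_j^2=k_0^2+\sigma t\,(q_j+o(1)),\qquad
\operatorname{Im}\tau_j^2=-t^2\,(P(\phi_j)+o(1)).\tag{1}$$
*Here $(\phi_j)$ is an orthonormal basis of $N$ with $Q\phi_j=q_j\phi_j$. Within a multiple eigenspace of $Q$, this basis may depend on $A$.*

*Moreover, $P(\phi)=0$ if and only if $Q\phi=0$. Hence $-\operatorname{Im}\tau_j\asymp t^2$ exactly when $q_j>0$.*

*If $m=1$, $q_1>0$ and $k=(\operatorname{Re}\tau_1^2)^{1/2}$, the total field $u$ produced by $e^{ik\theta\cdot x}$ satisfies*
$$t\,\|u\|_{L^2(\Omega)}\to P(\phi_1)^{-1}\Big|\int\gamma\phi_1\,\gamma e_\theta\,d\mu\Big|.\tag{2}$$

For a multiple eigenvalue of $Q$, formula (1) gives the sum of the widths in terms of the trace of $P$ on the eigenspace. This trace does not depend on the basis.

**Theorem 2 (optimal width–shift law).** *Let $D=\emptyset$, and let $N$ be spanned by a real normalised $\phi$. Assume that $\gamma\phi$ has no zero on $\Gamma$. By Hopf's lemma, this holds for the lowest mode of every soft cavity. Then the limit points of*
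$$\frac{-\operatorname{Im}\tau_1^2}{(\operatorname{Re}\tau_1^2-k_0^2)^2}\qquad\text{as }t(A)\to0,$$
*over all apertures, form exactly an interval $[C_-,C_+]$ with $0<C_-<C_+<\infty$. Its endpoints are*
$$C_+=\kappa\max_{x\in\Gamma}\int\Big|\frac{\gamma e_\theta(x)}{\gamma\phi(x)}\Big|^2d\theta,\qquad
C_-=\kappa\min_\rho\int\Big|\int\frac{\gamma e_\theta}{\gamma\phi}\,d\rho\Big|^2d\theta,$$
*where $\rho$ runs over the probability measures on $\Gamma$. The value $C_+$ is attained only when $\mu$ is a point mass, and $C_-$ is attained for exactly one $\mu$.*

*If instead $\gamma\phi$ has a zero, the ratio is unbounded.*

So, for a given small shift, a single well-placed hole is asymptotically the leakiest perforation.

We now describe the geometry of [1]. Let $n=3$ and $\Omega\subset\{x_3<0\}$. Let $\Gamma_1\neq\emptyset$ be the planar interior of $\Gamma\cap\{x_3=0\}$, and assume that $\partial\Gamma_1$ has zero area. Let $\omega$ be a bounded smooth planar domain with capacity $c_\omega$, normalised to be $2/\pi$ for the unit disc. In the plane $x_3=0$ put
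$$\mathcal O=\bigcup_{j\in\mathbb Z^2}(2\delta j+\varepsilon\delta\,\omega),\qquad \varepsilon,\delta\to0 .$$
The two resonators, and the small parameter $\eta$ for each, are as follows.

* **(S)** The wall is soft, $A=\Gamma_1\setminus\overline{\mathcal O}$ and $\varepsilon/\delta\to\infty$. Put $\eta=\delta/(\pi c_\omega\varepsilon)$.
* **(H)** The wall is hard, $D=\Gamma\setminus\Gamma_1$, $A=\Gamma_1\cap\mathcal O$ and $\varepsilon/\delta\to0$. Put $\eta=\pi c_\omega\varepsilon/(4\delta)$.

**Theorem 3.** *In both cases exactly $m$ resonances tend to $k_0$. They satisfy*
$$\operatorname{Re}\tau_j-k_0\sim\frac{\sigma\eta}{2k_0}\int_{\Gamma_1}|\gamma\phi_j|^2dS,\qquad
\operatorname{Im}\tau_j\sim-\frac{\eta^2}{32\pi^2}\int_{\mathbb S^2}\Big|\int_{\Gamma_1}\gamma\phi_j\,\gamma e_\theta\,dS\Big|^2d\theta .$$
*Here $(\phi_j)$ is as in Theorem 1, with $\mu$ the normalised area measure on $\Gamma_1$. Both integrals are bounded away from zero.*

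**Theorem 4.** *Let $n=3$, let the wall be hard with $D=\emptyset$, and let $t\to0$. Then exactly two resonances tend to $0$, and*
$$\operatorname{Re}\tau_\pm\sim\pm\sqrt{t/|\Omega|},\qquad \operatorname{Im}\tau_\pm\sim-\frac{t^2}{8\pi|\Omega|}.$$

For one hole these are Rayleigh's classical formulas, justified in [4].

Finally, the hypothesis $t\to0$ is the natural one.

**Proposition 5.** *Let $m=0$. If $t\to0$, the solution operators $L^2(B)\to H$ at $k_0$ converge in norm to that of the closed wall. Conversely, if $D=\emptyset$, even their strong convergence forces $t\to0$.*

## 3. Preliminaries

In Sections 3 and 4 we also allow $k_0=0$ in the setting of Theorem 4.

We use standard properties of $\Lambda$, obtained by separation of variables (see [14]). The map $\Lambda(k):H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$ is symmetric and holomorphic near $k_0$, and $\operatorname{Re}\langle\Lambda(k_0)v,\bar v\rangle\le0$. Hence, for $k$ near $k_0$,
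$$\operatorname{Re}a_k(u,\bar u)\ge\tfrac12\|u\|^2-C\|u\|_0^2.\tag{3}$$
The closed exterior problem is uniquely solvable at $k_0$. For $k_0>0$ this follows from Rellich's lemma and the connectedness of $E$. For $k_0=0$ and $n=3$, it follows from the strict negativity of $\Lambda(0)$.

For $k_0>0$ put $g_\theta=(\partial_r-\Lambda(k_0))e^{ik_0\theta\cdot x}$ on $\partial B$. By Green's representation, the outgoing extension of $v|_{\partial B}$ has far field $c\langle g_\theta,v\rangle$ in the direction $-\theta$, where $k_0|c|^2=\kappa$. Conservation of flux gives
$$\operatorname{Im}\langle\Lambda(k_0)v,\bar v\rangle=\kappa\int|\langle g_\theta,v\rangle|^2d\theta.\tag{4}$$
By Rellich's lemma, the $g_\theta$ span a dense subspace of $H^{-1/2}(\partial B)$.

Fix a thin tubular neighbourhood $T\Subset B$ of $\Gamma$. We *extend* a Lipschitz function on $\Gamma$ by making it constant along normals and multiplying by a fixed cutoff supported in $T$.

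**Lemma 6.** *Let $t\to0$ and $\mu_A\rightharpoonup\mu$.*

*(a) Every element of $V_\emptyset$ is a strong limit of elements of $V_A$. Every weak limit of elements of $V_A$ lies in $V_\emptyset$.*

*(b) We have $\|U\|_0=o(\sqrt t)$, and $\mu$ is supported on $\Gamma$.*

*(c) Uniformly for $v\in H$ and for $F,F'$ bounded in Lipschitz norm,*
$$\mathcal E(FU,v)=\mathcal E(U,Fv)+o(\sqrt t)\|v\|,\qquad
\mathcal E(FU,F'U)=t\int FF'd\mu+o(t).$$

*Proof.* (a) In the soft case $V_\emptyset\subset V_A$. For $v\in V_A$ and smooth $F$,
$$\Big|\int_\Gamma Fv\Big|=|\mathcal E(U,Fv)|\le C_F\sqrt t\,\|v\|.$$
So weak limits have zero trace.

In the hard case $V_A\subset V_\emptyset$. Functions $f$ that are smooth up to $\Gamma$ from each side and vanish near $D$ are dense in $V_\emptyset$. If $F$ extends $[f]$, then $f-FU\in V_A$ and $\|FU\|\to0$.

(b) We claim that $U/\sqrt t\rightharpoonup0$. In the soft case, its weak limits lie in $V_\emptyset$ and are orthogonal to $V_\emptyset$. In the hard case, part (a) with $D=\emptyset$ shows that every $f\in H$ is a strong limit of functions orthogonal to $U$. This proves the claim, and compactness of $H\subset L^2$ gives $\|U\|_0=o(\sqrt t)$.

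If $\zeta$ is smooth and vanishes near $\Gamma$, then $\mathcal E(U,\zeta^2U)=0$. Hence $\|\zeta\nabla U\|_0\le C_\zeta\|U\|_0=o(\sqrt t)$, and $\mu$ is supported on $\Gamma$.

(c) The error in the first formula is $\int U\nabla F\cdot\nabla v-\int v\nabla F\cdot\nabla U$. Part (b) handles the first integral. For the second, split $B$ into the $d$-neighbourhood of $\Gamma$ and its complement. On the former, $\|v\|_{L^2}\le C\sqrt d\,\|v\|$. On the latter, $\|\nabla U\|_{L^2}=o(\sqrt t)$. Now let $d\to0$.

The second formula follows from (b) and the definition of $\mu$. It is uniform by the Arzelà–Ascoli theorem. ∎

Let $\Pi$ be the $L^2$-orthogonal projection onto $N$, and put
$$b_k(u,v)=a_k(u,v)+(\Pi u,v).$$
This form is symmetric, because $N$ has a real basis.

**Lemma 7.** *There are $t_0>0$ and a closed disc centred at $k_0$ such that $b_k:V_A\to V_A'$ has a uniformly bounded inverse for $k$ in the disc, whenever $A=\emptyset$ or $t(A)\le t_0$.*

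*Proof.* By (3) these operators are Fredholm of index zero. On $V_\emptyset$, the form $b_{k_0}$ splits into an interior and an exterior part. Both are injective.

Suppose that $t\to0$, $u\in V_A$, $\|u\|=1$ and $\|b_{k_0}(u,\cdot)\|_{V_A'}\to0$. By Lemma 6(a), each weak limit of $u$ lies in the kernel of $b_{k_0}$ on $V_\emptyset$. Thus $\|u\|_0\to0$, which contradicts (3). This proves the bound at $k_0$. A Neumann series extends it to a disc. ∎

*Proof of Proposition 5.* Here $b_k=a_k$. Let $h_A\rightharpoonup h$ in $L^2$, and let $u_A\in V_A$ and $u\in V_\emptyset$ be the corresponding solutions. Lemmas 6(a) and 7 give $u_A\rightharpoonup u$.

Choose $v_A\in V_A$ with $v_A\to u$, and put $y=u_A-v_A\rightharpoonup0$. Then
$$a_{k_0}(y,\bar y)=(h_A,\bar y)-a_{k_0}(v_A,\bar y)\to0,$$
so $y\to0$ by (3). Since the limit operator is compact, this proves norm convergence.

For the converse, choose $f\in V_\emptyset$ smooth on $\overline\Omega$ and zero in $E$. In the soft case require $\gamma f=1$, and in the hard case take $f=1_\Omega$. Let $f+z\in V_A$ solve the perforated problem with $h=(-\Delta-k_0^2)f$. In the soft case $a_{k_0}(z,U)=-t$. In the hard case $[z]=-1$ on $A$. Either way $\sqrt t\le C\|z\|$. ∎

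## 4. The basic expansion

From now on $t\to0$, $\mu_A\rightharpoonup\mu$ and $\mu(D)=0$. Consider functionals
$$\ell(v)=(\phi,v)+\langle g,v\rangle,\qquad \phi\in N,\quad g\in H^{-1/2}(\partial B).$$
Let $f\in V_\emptyset$ and $f^A\in V_A$ solve $b_k(\cdot,v)=\ell(v)$ on their respective spaces, and put $z=f^A-f$.

For bounded $(\phi,g)$ and $k$ in the disc, the following bounds hold uniformly:
$$|f|+|\Delta f|\le C\ \text{ in }T\setminus\Gamma,\qquad |\gamma f|\le C,\qquad \gamma f\text{ is Lipschitz on compact subsets of }\Gamma\setminus D.\tag{5}$$
Away from $D$, this is boundary regularity for the Dirichlet or Neumann problem. Near $D$ only boundedness is claimed, and it follows from Moser iteration, applied first to the elements of $N$ and then to $f$. The iteration needs only the Sobolev inequality in $H$ and the stability of $V_\emptyset$ under cutoffs and truncations.

**Lemma 8.** *Let $\ell,\ell'$ be two such functionals. Uniformly for bounded data and $k$ in the disc,*
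$$\|z\|=O(\sqrt t),\qquad \ell'(z)=-\sigma t\int\gamma f\,\gamma f'\,d\mu+o(t).\tag{6}$$
*In particular, $\|z\|_{H^{1/2}(\partial B)}=O(t)$.*

*Proof.* In the soft case $b_k(z,\cdot)$ vanishes on $V_\emptyset$, so
$$\ell'(z)=b_k(f'+z',z)=b_k(z',z).$$
In the hard case it vanishes on $V_A$, so
$$\ell'(z)=b_k(f',z)=-b_k(z',z).$$
It therefore suffices to prove
$$\|z\|=O(\sqrt t),\qquad b_k(z,z')=t\int\gamma f\,\gamma f'd\mu+o(t).\tag{7}$$

*Step 1: $D=\emptyset$.* Let $F$ extend $\gamma f$. We claim that $z+FU\in V_A$ and
$$b_k(z,v)=-\mathcal E(U,Fv)\qquad(v\in V_A).$$
In the soft case, $z$ and $FU$ both lie in $V_A$, and both sides equal $-\int_\Gamma\gamma f\,v$ by Green's formula. In the hard case, $[z]=-\gamma f$ on $A$, and both sides vanish. This proves the claim.

Since $FU$ vanishes on $\partial B$, Lemma 6 gives $b_k(FU,v)=\mathcal E(U,Fv)+o(\sqrt t)\|v\|$. Hence $b_k(z+FU,v)=o(\sqrt t)\|v\|$ on $V_A$, and Lemma 7 yields
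$$\|z+FU\|=o(\sqrt t).$$
Now (7) follows from Lemma 6(b),(c).

*Step 2: hard wall with $D\ne\emptyset$.* For any $w\in V_\emptyset$, define $Kw$ by requiring $w+Kw\in V_A$ and $b_k(Kw,\cdot)=0$ on $V_A$. Then $z=Kf$, and Lemma 7 gives $\|Kw\|\le C\operatorname{dist}(w,V_A)$.

Take $\chi\in C_c^\infty(T)$ with $0\le\chi\le1$ and $\chi=1$ near $D$. Let $F$ extend $(1-\chi)\gamma f$. The argument of Step 1 gives
$$\|K((1-\chi)f)+FU\|=o(\sqrt t).\tag{8}$$

It remains to estimate $K(\chi f)$. Let $x^*$ be the reflection of $x\in T$ across $\Gamma$ along the normal, and put
$$\psi(x)=\chi(x)\min\{1,|U(x)-U(x^*)|\}.$$
Both traces of $\psi$ equal $\chi$ on $A$. Since $\psi$ and $f$ are bounded $H^1$ functions on $T\setminus\Gamma$, both $\psi f$ and $\psi^2\bar f$ belong to $V_\emptyset$. Thus $\chi f-\psi f\in V_A$.

Testing the equation for $f$ with $\psi^2\bar f$ gives
$$\int|\nabla(\psi f)|^2=\int|f|^2|\nabla\psi|^2-\operatorname{Re}\int\psi^2\bar f\Delta f .$$
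By (5),
$$\|\psi f\|^2\le C\int\chi^2\big(|\nabla U(x)|^2+|\nabla U(x^*)|^2\big)dx+C_\chi\|U\|_0^2.$$
The reflection fixes $\Gamma$, so Lemma 6(b) gives
$$\limsup t^{-1}\|K(\chi f)\|^2\le C\int\chi^2d\mu,\tag{9}$$
with $C$ independent of $\chi$.

Combine (8) and (9), and then shrink the support of $\chi$ to $D$. Since $\mu(D)=0$ and $\gamma f$ is bounded, we obtain (7).

The bound on $\partial B$ follows from (6) by taking $\ell'=\langle g,\cdot\rangle$ with $g$ in the unit ball. ∎

## 5. Every nonzero measure radiates

The next lemma gives the lower bounds on the widths.

**Lemma 9.** *Let $k_0>0$, and let $\rho$ be a finite complex measure on $\Gamma\setminus D$. If $\int\gamma e_\theta\,d\rho=0$ for all $\theta$, then $\rho=0$.*

*Proof.* Write $f_g$ for the solution $f$ of Section 4 with $k=k_0$ and $\ell=\langle g,\cdot\rangle$. Then $f_{g_\theta}=e_\theta$ in $B$. By (5) and the density of the span of the $g_\theta$, we have $\int\gamma f_g\,d\rho=0$ for every $g$.

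Fix $p\in(n,\infty)$. For $h\in L^p(E)$ with bounded support, let $Gh$ be the outgoing solution of $(-\Delta-k_0^2)Gh=h$ outside the closed wall, extended by zero to $\Omega$. For supports in a fixed ball,
$$\sup_{\Gamma\setminus D}|\gamma Gh|\le C\|h\|_{L^p}.$$
This is the $W^{2,p}$ estimate in the soft case and Moser's estimate in the hard case. Hence there is a function $w$, in $L^{p'}$ on bounded subsets of $E$, such that
$$\int\gamma Gh\,d\rho=\int_Ewh .$$

Taking $h=(-\Delta-k_0^2)\psi$ with $\psi\in C_c^\infty(E)$ shows that $w$ solves the Helmholtz equation. So $w$ is analytic in $E$.

If $h$ is supported outside $\overline B$, then $Gh=f_g$ in $B$ with $g=(\partial_r-\Lambda(k_0))Gh$. Thus $w=0$ outside $\overline B$, and therefore in all of the connected set $E$.

Finally, every function in $C_c^\infty(\Gamma\setminus D)$ equals $\gamma\psi$ for some $\psi\in C_c^\infty(\overline E)$ that satisfies the closed-wall condition and vanishes near $D$. Since $\psi=G(-\Delta-k_0^2)\psi$, we get $\int\gamma\psi\,d\rho=0$. Hence $\rho=0$. ∎

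## 6. Proofs of Theorems 1 and 4

### Reduction to a matrix

Put $\xi=k^2-k_0^2$, and shrink the disc so that $|\xi|\le1/2$. For $\phi\in N$, define $W\phi\in V_A$ by
$$b_k(W\phi,v)=(1-\xi)(\phi,v)\qquad(v\in V_A).$$
The corresponding closed-wall solution is $\phi$ itself. Put $M=I-\Pi W:N\to N$. Both $W$ and $M$ are holomorphic in $k$, and
$$a_k(W\phi,v)=((M-\xi)\phi,v)\qquad(v\in V_A).\tag{10}$$

As operators, $a_k=b_k(I-b_k^{-1}\Pi)$. The second factor has determinant $(1-\xi)^{-m}\det(M-\xi)$. So the resonances in the disc, with multiplicity, are the zeros of $\det(\xi-M)$.

Lemma 8 gives, uniformly on the disc and for unit vectors $\phi$,
$$M=\frac{\sigma t}{1-\xi}(Q+o(1)),\qquad \|W\phi-\phi\|=O(\sqrt t),\qquad \|W\phi\|_{H^{1/2}(\partial B)}=O(t).\tag{11}$$
The error $o(t)$ in $M$ may be much larger than the width. We recover the width from a flux identity instead.

### Proof of Theorem 1

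**Counting and shifts.** Since $k_0>0$, we can use $\xi$ as the variable, on a disc $|\xi|\le r$. Expand
$$M=\sum M_p\xi^p,\qquad W=\sum W_p\xi^p,\qquad \Lambda=\sum\Lambda_p\xi^p.$$
Cauchy's estimates give $\|M_p\|\le Ctr^{-p}$.

We use the standard device of an operator root [15]. For small $t$, the map $X\mapsto\sum M_pX^p$ is a contraction of the ball $\|X\|\le r/2$ of operators on $N$. Its fixed point satisfies
$$X=\sum M_pX^p=\sigma t\,(Q+o(1)).$$
For $|\xi|\le r/2$,
$$\xi-M(\xi)=\Big(I-\sum_{p\ge1}M_p\sum_{i<p}\xi^{p-1-i}X^i\Big)(\xi-X)=(I+O(t))(\xi-X).\tag{12}$$
Thus there are exactly $m$ resonances in $|\xi|<r/2$, and the numbers $\xi_j=\tau_j^2-k_0^2$ are the eigenvalues of $X$. Number them so that $\xi_j/(\sigma t)\to q_j$. This proves the first formula in (1).

**Widths.** Put $\mathcal W=\sum W_pX^p$, and let $\phi\in N$ be a unit vector. By (11) and Cauchy's estimates,
$$\|\mathcal W\phi-\phi\|=O(\sqrt t),\quad \|\mathcal W\phi\|_{H^{1/2}(\partial B)}=O(t),\quad \|(\mathcal W-W_0)\phi\|_{H^{1/2}(\partial B)}=O(t^2).$$
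Take the coefficient of $\xi^p$ in (10), apply it to $X^p\phi$, and sum over $p$. The right side sums to zero by the equation for $X$. We obtain
$$a_{k_0}(\mathcal W\phi,v)-(\mathcal WX\phi,v)-\sum_{p\ge1}\langle\Lambda_p\mathcal WX^p\phi,v\rangle=0 .$$
Set $v=\overline{\mathcal W\phi}$. The last sum is then $O(t^3)$. Taking imaginary parts and using (4),
$$\operatorname{Im}(\mathcal WX\phi,\overline{\mathcal W\phi})=-\kappa\int|\langle g_\theta,W_0\phi\rangle|^2d\theta+O(t^3).$$
Lemma 8 at $k_0$ gives $\langle g_\theta,W_0\phi\rangle=-\sigma t\int\gamma\phi\,\gamma e_\theta\,d\mu+o(t)$, uniformly in $\theta$ and $\phi$. Hence
$$\operatorname{Im}(\mathcal WX\phi,\overline{\mathcal W\phi})=-t^2(P(\phi)+o(1)).\tag{13}$$

The inner product $(\mathcal W\phi,\overline{\mathcal W\phi'})$ on $N$ converges to the usual one. By Schur's theorem, it has an orthonormal basis $(\psi_j)$ in which $X$ is triangular with diagonal $(\xi_j)$. So (13) gives
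$$\operatorname{Im}\xi_j=-t^2(P(\psi_j)+o(1)).$$
Every limit of these bases is an orthonormal basis in which the Hermitian operator $Q$ is triangular, hence diagonal, with entries $q_j$. So $(\psi_j)$ is within $o(1)$ of such an eigenbasis $(\phi_j)$. This proves (1).

By Lemma 9, $P(\phi)=0$ exactly when the measure $(\gamma\phi)\mu$ vanishes. This is equivalent to $Q\phi=0$.

**Amplification.** Let $m=1$, $\phi=\phi_1$ be real, and $\xi=\operatorname{Re}\xi_1$. Put $g=(\partial_r-\Lambda(k))e^{ik\theta\cdot x}=g_\theta+o(1)$, and let $f^A$ correspond to $\ell=\langle g,\cdot\rangle$. By (10), the total field is
$$u=f^A+\frac{(f^A,\phi)}{M(\xi)-\xi}\,W\phi .$$
The term $f^A$ is bounded. By (12) and (1), the denominator has modulus $t^2(P(\phi)+o(1))$.

For fixed $g$, the numerator equals $(z,\phi)$. It is holomorphic in $k$ and $O(t)$ on the disc, so it differs from its value at $k_0$ by $O(t^2)$. By (6) it therefore equals $-\sigma t\int\gamma\phi\,\gamma e_\theta\,d\mu+o(t)$. This proves (2). ∎

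### Proof of Theorem 4

It suffices to argue along subsequences on which $\mu_A$ converges. Here $k_0=0$ and $\phi=|\Omega|^{-1/2}1_\Omega$, so $Q=1/|\Omega|$ for every $\mu$.

By (11), all zeros of $k^2-M(k)$ in the disc are $O(\sqrt t)$. Rouché's theorem in the variable $k/\sqrt t$ shows that there are exactly two, and that $\tau_\pm\sim\pm\sqrt{t/|\Omega|}$.

Let $\tau$ be one of them, and put $u=W\phi$ at $k=\tau$. Then $\|u\|_0\to1$, and $a_\tau(u,\bar u)=0$ gives
$$2\operatorname{Re}\tau\operatorname{Im}\tau\,\|u\|_0^2=-\operatorname{Im}\langle\Lambda(\tau)u,\bar u\rangle .$$
On constants, $\Lambda(k)=ik-1/R$. On spherical harmonics of degree $l\ge1$, it equals $-(l+1)/R+O(k^2)$. So $\Lambda(0)$ is real symmetric, and $\Lambda'(0)$ is $i$ times the projection onto constants. Since $u=O(t)$ in $H^{1/2}(\partial B)$,
$$\operatorname{Im}\langle\Lambda(\tau)u,\bar u\rangle=\frac{\operatorname{Re}\tau}{4\pi}|\langle R^{-1},u\rangle|^2+O(t^3).$$

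At $k=0$, the closed-wall solution for $g=R^{-1}$ is $1_E$, and $\gamma1_E=-1$. Lemma 8 and Cauchy's estimate give $\langle R^{-1},u\rangle\sim t|\Omega|^{-1/2}$. Substituting, $\operatorname{Im}\tau\sim-t^2/(8\pi|\Omega|)$. ∎

## 7. Proof of Theorem 2

**Lemma 10.** *If $D=\emptyset$, every probability measure on $\Gamma$ is a limit of measures $\mu_A$ with $t(A)\to0$.*

*Proof.* The set of such limits is weakly closed. So it suffices to obtain $\sum_{l=1}^Lp_l\delta_{x_l}$, with distinct points $x_l$ and weights $p_l>0$.

If $A$ shrinks to a finite set, then $t(A)\to0$. In the soft case the trace inequality gives $t\le C|A|$. In the hard case it follows because points have zero $H^1$ capacity.

The value of $t$ on a small geodesic ball depends continuously on its radius. Indeed, balls of nearby radii are related by diffeomorphisms of $B$ that preserve $\Omega$ and are $C^1$-close to the identity. Hence, as $s\to0$, we can choose shrinking balls $A_l$ centred at $x_l$ with $t(A_l)=p_ls$. Let $U_l$ be their potentials, and let $A=\bigcup A_l$, with potential $U$.

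Choose cutoffs $\chi_l$ with disjoint supports, equal to $1$ near $x_l$. Put $\chi_0=1-\sum\chi_l$, $A_0=\emptyset$ and $U_0=0$. For small $s$ and $0\le l\le L$, the definitions give
$$\chi_lU-U_l\in V_{A_l},\qquad \mathcal E(U,\chi_lv)=\mathcal E(U_l,v)\quad(v\in V_{A_l}).$$
By Lemma 6(c), $\|\chi_lU-U_l\|=o(\sqrt t)$. Thus any subsequential limit $\mu$ satisfies
$$\int\chi_0^2d\mu=0,\qquad \int\chi_l^2d\mu=p_l\lim s/t\quad(l\ge1).$$
The supports of the $\chi_l$, $l\ge1$, can be arbitrarily small, and $\mu$ has mass one. So $\mu=\sum p_l\delta_{x_l}$. ∎

*Proof of Theorem 2.* The map $\mu\mapsto\rho=(\gamma\phi)^2\mu/q_1$ is a bijection of the set of probability measures on $\Gamma$, and it preserves point masses. By Theorem 1 and Lemma 10, the limit points of the ratio are exactly the values of
$$J(\rho)=\frac{P(\phi)}{q_1^2}=\kappa\int\Big|\int\frac{\gamma e_\theta}{\gamma\phi}\,d\rho\Big|^2d\theta .$$
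The functional $J$ is continuous on a weakly compact convex set. By Lemma 9 it is the squared Hilbert norm of an injective linear function of $\rho$. So it is positive and strictly convex.

Its range is therefore a nondegenerate compact interval in $(0,\infty)$. Its minimiser is unique, and its maximisers are extreme points, that is, point masses.

Now suppose that $\gamma\phi$ has a zero. Its zero set has empty interior, by uniqueness for the Cauchy problem. At each $x$ with $\gamma\phi(x)\ne0$, the number $J(\delta_x)$ is still a limit point of the ratio. By Lemma 9, $\int|\gamma e_\theta(x)|^2d\theta$ has a positive minimum on $\Gamma$. So $J(\delta_x)\to\infty$ as $x$ approaches a zero. ∎

**Example.** For the soft unit ball in $\mathbb R^3$ and $k_0=\pi$, uniqueness forces the minimiser to be uniform. Here $(\gamma\phi)^2=\pi/2$, and the spherical mean of $e_\theta$ is $\sin(\pi r)/(\pi r)$. This gives $C_-=1/(2\pi)$.

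## 8. Proof of Theorem 3

We show that
$$t\sim\eta|\Gamma_1|,\qquad \mu_A\rightharpoonup|\Gamma_1|^{-1}\,dS|_{\Gamma_1}.\tag{14}$$
Given (14), we have $\mu(D)=0$. Also $Q$ is positive definite, since an eigenfunction cannot have zero Cauchy data on $\Gamma_1$. Theorem 3 then follows from Theorem 1, with $\kappa=k_0/(16\pi^2)$.

Put $\beta=\pi c_\omega\varepsilon/(2\delta)$. Then $\eta=1/(2\beta)$ in case (S), and $\eta=\beta/2$ in case (H). The *cells* are the squares $2\delta j+(-\delta,\delta)^2$ in the plane $x_3=0$.

Let $Y$ be the capacitary potential of $\overline\omega$ in $\mathbb R^3$. It is even in $x_3$, equals $1$ on $\omega$, and satisfies
$$Y\sim c_\omega/|x|\ \text{ at infinity},\qquad \int|\nabla Y|^2=4\pi c_\omega.$$
Put $Y_\varepsilon=Y(\cdot/\varepsilon)$. Fix a cutoff $\zeta$ supported in the unit ball, with $0\le\zeta\le1$ and $\zeta=1$ near $0$.

**A cell inequality.** This is a variant of the cell estimate in [1]. Let $\Sigma=(-1,1)^2$, and let $v\in H^1(\Sigma\times(0,1))$ vanish on $\varepsilon\omega\times\{0\}$. Let $v_\Sigma$ be its mean over $\Sigma\times\{0\}$.

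The measure $-\Delta Y_\varepsilon$ has mass $4\pi c_\omega\varepsilon$ and lives on $\varepsilon\overline\omega$. Even reflection and Poincaré's inequality therefore give
$$2\pi c_\omega\varepsilon|v_\Sigma|=\Big|\int_{x_3>0}\nabla Y_\varepsilon\cdot\nabla\big(\zeta(v_\Sigma-v)\big)\Big|\le\big(\sqrt{2\pi c_\omega\varepsilon}+C\varepsilon\big)\|\nabla v\|_{L^2}.$$
Also $\int_\Sigma|v|^2\le4|v_\Sigma|^2+C\|\nabla v\|_{L^2}^2$. After rescaling we obtain, for every cell $S$ and every $v$ vanishing on $S\cap\mathcal O$,
$$\beta\int_S|v|^2\le(1+O(\sqrt\varepsilon))\int_{S\times(0,\delta)}|\nabla v|^2.\tag{15}$$

**A test function.** Put
$$Z(x)=\sum_{j\in\mathbb Z^2}(\zeta Y_\varepsilon)\big(x/\delta-(2j,0)\big).$$
The summands have disjoint supports, and $Z=1$ on $\mathcal O$. Each summand has Dirichlet energy
$$\delta\big(4\pi c_\omega\varepsilon+O(\varepsilon^2)\big)\sim2\beta|S|.$$
Its squared $L^2$ norm is $O(\delta^3\varepsilon^2)=o(\beta|S|)$, and its integral over $S$ is $O(\varepsilon|S|)$.

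**Case (S).** Near $\overline{\Gamma_1}$, the surface $\Gamma$ is a graph $x_3=d(x_1,x_2)$. On the cells that meet $\Gamma_1$ we have $\nabla d=O(\delta)$. Flattening the graph over these cells changes energies by a factor $1+O(\delta)$.

After flattening, each $v\in V_A$ vanishes on all of $S\cap\mathcal O$, because it vanishes both on $\Gamma_1\cap\mathcal O$ and on $\Gamma\setminus\Gamma_1$. Applying (15) on both sides and summing gives
$$\int_{\Gamma_1}|v|^2\le(1+o(1))\,\eta\|v\|^2.$$
Take $v=U$ and use $t=\int_{\Gamma_1}U$. This gives $t\le(1+o(1))\eta|\Gamma_1|$.

For the lower bound, take $\psi\in C_c^\infty(B)$ with $0\le\psi\le1$, whose support meets $\Gamma\cup\{x_3=0\}$ only within $\Gamma_1$. Then $v=\psi(1-Z)\in V_A$. Since $\beta\to\infty$,
$$\eta(|\nabla v|^2+v^2)\,dx\rightharpoonup\psi^2dS|_{\Gamma_1},\qquad \mathcal E(U,v)=\int_\Gamma v\to\int_{\Gamma_1}\psi .$$
By Cauchy–Schwarz,
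$$\liminf\frac t\eta\ge\Big(\int_{\Gamma_1}\psi\Big)^2\Big/\int_{\Gamma_1}\psi^2.$$
Letting $\psi\uparrow1$ on $\Gamma_1$ gives $t\sim\eta|\Gamma_1|$.

The same limits now give
$$\Big\|\frac U{\sqrt t}-\frac v{\|v\|}\Big\|^2\to2-\frac{2\int_{\Gamma_1}\psi}{\big(|\Gamma_1|\int_{\Gamma_1}\psi^2\big)^{1/2}}.$$
The right side tends to $0$ as $\psi\uparrow1$. So the energy measures of these two unit vectors become arbitrarily close, and (14) follows.

**Case (H).** Keep in $Z$ only the summands whose cells meet $\Gamma_1$. Let $\widetilde U$ equal $Z/2$ in $\Omega$ and $-Z/2$ in $E$. Then $[\widetilde U]=1$ on $A$. Since $\partial\Gamma_1$ has zero area,
$$\eta^{-1}(|\nabla\widetilde U|^2+\widetilde U^2)\,dx\rightharpoonup dS|_{\Gamma_1},\qquad t\le\|\widetilde U\|^2\sim\eta|\Gamma_1| .$$

For the lower bound, apply (15) on the cells contained in $\Gamma_1$ to
$$v(x',x_3)=1-U(x',-x_3)+U(x',x_3).$$
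Its trace is $1-[U]$, and $\|[U]\|_{L^2(\Gamma)}=O(\sqrt t)\to0$. Its total Dirichlet energy is at most $2t$. Hence $2t\ge(1-o(1))\beta|\Gamma_1|$, and so $t\sim\eta|\Gamma_1|$.

Finally, orthogonality gives $\|\widetilde U-U\|^2=\|\widetilde U\|^2-t=o(t)$. This proves (14). ∎

## References

1. G. A. Chechkin, R. R. Gadyl'shin, *On boundary-value problems for the Laplacian in bounded and in unbounded domains with perforated boundaries*, arXiv:math-ph/0303008.
2. R. R. Gadyl'shin, *Analogues of the Helmholtz resonator in homogenization theory*, Sb. Math. 193 (2002), 1611–1638; *On resonances in a homogenization problem*, C. R. Mécanique 331 (2003), 595–600; *On scattering frequencies in homogenization problems. Critical cases*, ibid. 344 (2016), 181–189.
3. D. P. Hewett, I. J. Hewitt, *Homogenized boundary conditions and resonance effects in Faraday cages*, arXiv:1601.06944.
4. R. R. Gadyl'shin, *Existence and asymptotics of poles with small imaginary part for the Helmholtz resonator*, Russian Math. Surveys 52 (1997).
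5. A. Yusaini, X. Zhu, *Helmholtz resonators: degeneration, regularity and expansions*, arXiv:2612.16116.
6. S. Kondej, N. Kurtskhalia, *Resonances in a Dirichlet quantum waveguide coupled to a cavity*, arXiv:2603.27825.
7. A. Khrabustovskyi, *Operator estimates for Neumann sieve problem*, arXiv:2209.08775; *The Neumann sieve problem revisited*, arXiv:2402.16451.
8. D. I. Borisov, A. I. Mukhametrakhimova, *Uniform convergence and asymptotics for problems in domains finely perforated along a prescribed manifold in the case of the homogenized Dirichlet condition*, Sb. Math. 212 (2021).
9. V. Felli, B. Noris, R. Ognibene, *Eigenvalues of the Laplacian with moving mixed boundary conditions: the case of disappearing Dirichlet region*, arXiv:2001.07989.
10. L. Abatangelo, R. Ognibene, *Sharp behavior of Dirichlet–Laplacian eigenvalues for a class of singularly perturbed problems*, arXiv:2301.11729.
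11. E. Bonnetier, C. Dapogny, M. S. Vogelius, *Small perturbations in the type of boundary conditions for an elliptic operator*, arXiv:2106.07407.
12. Y. Capdeboscq, M. S. Vogelius, *A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction*, M2AN 37 (2003).
13. I. C. Gohberg, E. I. Sigal, *An operator generalization of the logarithmic residue theorem and the theorem of Rouché*, Math. USSR Sb. 13 (1971).
14. J.-C. Nédélec, *Acoustic and Electromagnetic Equations*, Springer, 2001; W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge, 2000.
15. A. S. Markus, *Introduction to the Spectral Theory of Polynomial Operator Pencils*, AMS, 1988.
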